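\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\begin{document}
\title[]{Every nontrivial finite $p$-group is the outer automorphism group of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20D45; 20D15; 20J06}
\keywords{Automorphisms of $p$-groups; outer automorphism groups; Gasch\"utz's theorem}
\begin{abstract}
For every prime $p$ and every nontrivial finite $p$-group $X$, we construct infinitely many finite $p$-groups $G$ with $\Out(G)\cong X$. In particular $\Out(G)$ can have order exactly $p$, so Gasch\"utz's theorem is best possible for every prime.
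\end{abstract}
\maketitle

\section{\bf Introduction}
A theorem of W. Gasch\"utz \cite{G} says that $p$ divides $|\Out(G)|$ whenever $G$ is a finite $p$-group of order greater than $p$. Berkovich asked whether a non-abelian $G$ must even have a noninner automorphism of order $p$ \cite[Problem 4.13]{Kbook}. H. Liebeck \cite{L} and A. Abdollahi \cite{A} settled this in class 2, and M. Y. K{\i}zmaz \cite{K} has recently proved it in general. These theorems produce one outer automorphism, and leave open whether there must be more. The dihedral group of order 8 has $|\Out(G)|=2$, but for odd $p$ we know of no example in the literature with $|\Out(G)|=p$.

Heineken and Liebeck \cite{HL} and Bryant and Kov\'acs \cite{BK} showed that certain quotients of $\Aut(G)$ can be prescribed freely, but the kernels there are much larger than $\Inn(G)$. Cornulier realized every finite group as the outer automorphism group of a finite group, with no restriction to $p$-groups (see \cite{Sa}). Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} found $p$-groups with $|\Aut(G)|<|G|$. We prove that, among $p$-groups, Gasch\"utz's condition is the only restriction on $\Out(G)$.\\

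\noindent{\bf Theorem.} Let $p$ be any prime and let $X$ be a nontrivial finite $p$-group. There are infinitely many finite $p$-groups $G$ such that $|Z(G)|=p$ and $\Aut(G)=\Inn(G)\rtimes X$. In particular $\Out(G)\cong X$.\\

For $X=C_p$ our groups satisfy $\Aut(G)=\Inn(G)\times C_p$. So the automorphism found in \cite{K} can generate all of $\Out(G)$. These groups also have $|\Aut(G)|=|G|$, as asked for in \cite[Problem 16.63]{Kbook}; such groups were constructed for $p\geq7$ in \cite{GOR}. We do not determine which groups of order not a power of $p$ occur as $\Out(G)$.

We obtain $G$ as an extension of a faithful module $A$ by a $p$-group $\Gamma$. We arrange that $|H^1(\Gamma,A)|=p$, and then choose the extension class, by counting, so that its stabilizer is as small as we need. For standard facts on cohomology see \cite{Br}. Modules are left modules, and tensor products and duals are taken over $\F_p$.

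\section{\bf Preliminaries}
\begin{rem}\label{wells}
Let $A$ be a finite abelian group, let $\Gamma\leq\Aut(A)$, and let $G$ be the extension with class $\beta\in H^2(\Gamma,A)$. The normalizer $\mathcal N$ of $\Gamma$ in $\Aut(A)$ acts on $H^2(\Gamma,A)$. If $A$ is characteristic in $G$, then by \cite{W} there is an exact sequence
$$1\to H^1(\Gamma,A)\to\Out(G)\to \mathrm{Stab}_{\mathcal N}(\beta)/\Gamma\to1.$$
\end{rem}

\begin{rem}\label{form}
If an abelian group $K$ acts trivially on $M$, a 2-cocycle $f$ with values in $M$ has the \emph{commutator form} $f(e,e')-f(e',e)$, which depends only on its class. Now let $K$ act on $A=B\oplus C$ by $e(b,c)=(b+e\cdot c,c)$, where $e\cdot c\in B$ is biadditive. The connecting maps $H^i(K,C)\to H^{i+1}(K,B)$ are, up to sign, cup products with this pairing. So a class in $H^2(K,B)$ which vanishes in $H^2(K,A)$ has commutator form $e\cdot\delta(e')-e'\cdot\delta(e)$ for some $\delta\in\Hom(K,C)$.
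\end{rem}

In the rest of this section $\Lambda\ne1$ is a free abelian group of finite rank. Let $R=\F_p[\Lambda]$, with augmentation ideal $\m$ and involution $l^*=l^{-1}$ ($l\in\Lambda$). A \emph{point} is a homomorphism $\xi\colon\Lambda\to\ov{\F}_p^{\times}$, and we write $M(\xi)$ for the fibre at $\xi$ of an $R$-module or map $M$. For a power $q$ of $p$, a bar denotes reduction modulo $\Lambda^q$, and $k=|\ov\Lambda|$. \emph{Fixed} means independent of $q$. We always take $q$ sufficiently large, and $o(\,)$ refers to $q\to\infty$.

\begin{rem}\label{ring}
The ring $\ov R$ is a truncated polynomial ring, so it is local and self-injective. We use the following facts freely, also for tensor powers of $R$. All modules are finitely generated.

(a) The annihilator in $\ov R$ of a fixed nonzero $\pi\in R$ has dimension $o(k)$. To see this, multiply $\pi$ by monomials and compare lexicographically least terms.

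(b) A map of free $\ov R$-modules is injective, or surjective, if it is so modulo $\m$. Free submodules are direct summands. The norm identifies the coinvariants of a free module with its invariants.

(c) If a map of free $R$-modules is injective (surjective) on the fibre at $\xi$, it has a left (right) inverse up to a factor $\pi$ with $\pi(\xi)\ne0$.

(d) If an $R$-module is locally free at the point $1$, then a fixed non-torsion element has nonzero reduction, by Krull's intersection theorem.
\end{rem}

\begin{rem}\label{ded}
We need a quantitative form of Dedekind's lemma. Let $J\leq\Aut(\Lambda)$ be a fixed finite group and let $\sigma\in\Aut(\ov\Lambda)$. Let $\phi=\sum\phi_j$ be a sum of semilinear maps from $\ov R^{\,h}$ ($h$ fixed) to an $\ov R$-module, belonging to distinct automorphisms $\sigma_j\in J\cup\sigma J$. Suppose that $\sigma_0=1$ and $\dim\ker\phi_0=o(k)$. Then
$$\operatorname{rank}\phi\geq(1-o(1))\,hk/8|J|.$$
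Indeed, for $l\in\ov\Lambda$ put $f(T)=\prod_{j\ne0}(T-\sigma_jl)=\sum a_iT^i$. Then $\sum_i a_i\phi(l^iu)=\phi_0(f(l)u)$, and the sum has at most $2|J|$ terms. The annihilator of $f(l)$ has dimension at most $k\sum_{j\ne0}1/|l^{-1}\sigma_jl|$. Average this last sum over $l$. Each term has mean at most $3/4$, and its mean tends to $0$ as the exponent of the image of $\sigma_j-1$ grows. That exponent is at least a fixed multiple of $q$ for all but at most one $j\ne 0$. So some $f(l)$ has rank at least $(1/4-o(1))k$ on $\ov R$, and the bound follows.
\end{rem}

\begin{rem}\label{glike}
Let $\Delta\colon R\to R\ot R$ be the linear map with $l\mapsto l\ot l$, and fix $0\ne\mathcal D\in R\ot R$. There is a fixed $\pi\neq0$ with the following property. If $s$ is a unit of $\ov R$, $\alpha\in\F_p^\times$ and
$$\mathcal D\,(s\ot s)=\alpha\mathcal D\,\Delta(s^*)^{-1},$$
then $\pi(s-\alpha'l)=0$ for some $\alpha'\in\F_p^\times$ and $l\in\ov\Lambda$.

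To prove this, view both sides as matrices indexed by $\ov\Lambda\times\ov\Lambda$. The left side is nonzero, and its columns have the form $us$ with $u$ in a fixed finite subspace of $R$. Each column of the right side is supported in a translate of a fixed finite set. So $us=lv$, where $l\in\ov\Lambda$ and $u,v$ are nonzero members of a fixed finite subset of $R$. Substitution gives $\mathcal D(v\ot v)\Delta(v^*)=\alpha\mathcal D(u\ot u)\Delta(u^*)$, which for large $q$ holds in $R\ot R$. Thus $f=v/u$ satisfies $f(\xi)f(\xi')f((\xi\xi')^{-1})=\alpha$. By unique factorization $f$ is a unit of $R$, hence a scalar times a group element. Take for $\pi$ the product of all possible $u$.
\end{rem}

\section{\bf Proof of the Theorem}
Choose $w\in Z(X)$ of order $p$ and put $Y=X/\langle w\rangle$. Let $t\geq4$ be a power of $p$, large in terms of $X$ (see Lemma \ref{N}). Put
$$\ell=p^2,\quad I=\Z/\ell,\quad m=p^4t,\quad v=m-3t,\quad \rho=\frac v{m+v}.$$
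Then $0<1-2\rho=3/(2p^4-3)<1/(2p^2)$.

\subsection{A pairing}
Let $\langle x\rangle$ be cyclic of order $\ell m$, and put $y=x^\ell$ and $d=y^t$. For $i\in I$ let $T_i\leq\F_p\langle x\rangle$ be spanned by the coset $x^i\langle y\rangle$. Put
$$T_i^\circ=(y-1)^tT_i,\qquad V_i=(y-1)^{3t}T_i,\qquad \Omega=\bigoplus_{i\in I}V_i\ot T_i.$$
Thus $\dim V_i=v$, and $\Omega$ is a free $\F_p\langle x\rangle$-module. Let $a=|\Omega|$, $P=\Omega\rtimes\langle x\rangle$ and $P_0=\Omega\langle y\rangle$.

Choose $\nu$ so that $1+p$ has order $\ell m$ modulo $p^\nu$. Let $B$ be the group of functions $\Omega\to\Z/p^\nu$. Here $\Omega$ acts by translations and $(xb)(\omega)=(1+p)b(x^{-1}\omega)$. This module is coinduced from the $\langle x\rangle$-module $\Z/p^\nu$, whose norm map is $p^{\nu-1}$ times a unit and whose fixed subgroup has order $p$. Hence
\begin{equation}\label{ct}
|B^P|=p,\qquad H^1(P,B)=H^2(P,B)=0.
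\end{equation}
We identify $S=\{b\in B:pb=0\}$ with the space of functions $\Omega\to\F_p$. It has dimension $a$.

\begin{lem}\label{bil}
There is an $x$-invariant bilinear form $\langle\ ,\ \rangle$ on $\Omega$ such that, for all $i,j$, the linear map $V_i\ot V_j\to(T_i^\circ\ot T_j^\circ)^*$ given by
$$\lambda\ot\lambda'\mapsto\big(u\ot u'\mapsto\langle\lambda\ot u,\lambda'\ot u'\rangle-\langle\lambda'\ot u',\lambda\ot u\rangle\big)$$
is injective.
\end{lem}
\begin{proof}
Let $\tau$ act on $\bigoplus V_i\ot V_j$ as minus the flip, and on $\bigoplus(T_i^\circ\ot T_j^\circ)^*$ as the flip. Put $J=\langle x\rangle\times\langle\tau\rangle$. Any $I\times I$-graded linear map $\Phi$ between these spaces comes from a bilinear form on $\Omega$. If $\langle\ ,\ \rangle$ is the sum of the $\langle x\rangle$-translates of that form, the map in the statement is $\sum_{g\in J}g\Phi g^{-1}$. Every homomorphism into a projective module is a trace. So it suffices to embed $V_i\ot V_j$ in a projective submodule of $(T_i^\circ\ot T_j^\circ)^*\cong T_i^\circ\ot T_j^\circ$, as modules for the stabilizer $J_{ij}$ of $(i,j)$.

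Identify $T_i\ot T_j$ with $\F_p[y_1,y_2]/(y_1^m-1,y_2^m-1)$, where $y$ acts as $y_1y_2$. Let $\Sigma$ be the norm of $y_1y_2$ and put $W_s=\Sigma(y_1-1)^s\F_p[y_1]$, of dimension $m-s$. Then
$$(V_i\ot V_j)^{\langle y\rangle}=W_{3t},\qquad \Sigma(T_i^\circ\ot T_j^\circ)=W_{2t}.$$
This settles the case $J_{ij}=\langle y\rangle$.

Otherwise $J_{ij}=\langle y,\iota\rangle$ has order $2m$. Up to sign, $\iota$ acts on $W_0$ by $f(y_1)\mapsto y_1^cf(y_1^{-1})$ for some $c$. This sends $(y_1-1)^s$ to
$$(-1)^s\big((y_1-1)^s+(c-s)(y_1-1)^{s+1}+\cdots\big).$$
So for every $p$, both $\iota+1$ and $\iota-1$ have rank at least $\frac12\dim W_s-1$ on $W_s$. Their kernels on $W_{3t}$ therefore have dimension at most $v/2+1$, and their ranks on $W_{2t}$ are at least $(v+t)/2-1\geq v/2+1$. The former are the multiplicities of the simple modules in the socle of $V_i\ot V_j$. The latter count the indecomposable projective summands of $T_i^\circ\ot T_j^\circ$. The embedding follows.
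\end{proof}

Take a basis $(\omega_j)$ of $\Omega$ permuted by $x$. Let $\nabla\colon\Omega\to\mathrm{End}(S)$ be the linear map with $(\nabla(\omega_j)b)(\omega)=b(\omega+\omega_j)-b(\omega)$. Let $\psi(\omega)$ be $\nabla(\omega)$ plus multiplication by the function $\langle\,\cdot\,,\omega\rangle$. Then
\begin{equation}\label{heis}
[\psi(\omega),\psi(\omega')]\in\F_p[\Omega]\ \text{ has augmentation }\ \langle\omega,\omega'\rangle-\langle\omega',\omega\rangle.
\end{equation}
Put $C_i=V_i\ot S$, $E_i=V_i^*\oplus T_i$ and $E_i^\circ=V_i^*\oplus T_i^\circ$. Define a pairing $E_i\times C_i\to S$ by
$$(\kappa,u)\cdot(\lambda\ot b)=\kappa(\lambda)b+\psi(\lambda\ot u)b.$$
These pairings are $P$-equivariant if $x$ acts naturally, and $\omega\in\Omega$ acts on $C_i$ through $S$ and on $E_i$ by $(\kappa,u)\mapsto(\kappa+\langle\omega,\,\cdot\ot u\rangle,u)$. Note that $C_i\to\Hom(V_i^*,S)$ is bijective.

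\begin{lem}\label{pair}
If linear maps $\delta\colon E_i^\circ\to C_j$ and $\delta'\colon E_j^\circ\to C_i$ satisfy $e'\cdot\delta(e)=e\cdot\delta'(e')$ for all $e\in E_i^\circ$ and $e'\in E_j^\circ$, then both are zero.
\end{lem}
\begin{proof}
Call the common value $f(e,e')$. Take dual bases $(\lambda_r),(\kappa_r)$ for $V_i$ and $(\lambda'_s),(\kappa'_s)$ for $V_j$. For $u\in T_i^\circ$ we have $f(u,e')=\sum_r\psi(\lambda_r\ot u)f(\kappa_r,e')$, and likewise in the second variable. Expanding $f(u,u')$ in the two possible orders gives
$$\sum_{r,s}[\psi(\lambda_r\ot u),\psi(\lambda'_s\ot u')]\,f(\kappa_r,\kappa'_s)=0.$$
By \eqref{heis} and Lemma \ref{bil}, this linear system over the local ring $\F_p[\Omega]$ has a left inverse. So all $f(\kappa_r,\kappa'_s)$ vanish, whence $f=0$ and $\delta=\delta'=0$.
\end{proof}

Below, \emph{general} means lying in a suitable nonempty Zariski open set, and scalars are extended as needed.

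\begin{lem}\label{sep}
Let $1\leq h\leq a/2p^2$ and let $M$ be a general $h$-dimensional subspace of $S^*$. Then $E_i\ot M\to C_i^*$ is injective. In particular $E_i\leq\Hom(C_i,S)$ has no element of rank one. Moreover, for every $\eps\in\Hom(C_i,S)\setminus E_i$, the space $M\circ\eps$ is not contained in the image of $E_i\ot M$.
\end{lem}
\begin{proof}
The products of binomial coefficients in the coordinates of $\Omega$ form a basis of $S$. The dual basis identifies $S^*$ with the graded ring $\F_p[Z_1,Z_2,\dots]/(Z_j^p)$, on which $\nabla(\omega)$ acts as multiplication by a linear form. The transpose of multiplication by a linear function does not raise degrees.

As $v<m\leq2v$, we may change variables linearly so that the coefficients $f_1(\omega),f_2(\omega)$ of $Z_1,Z_2$ in $\nabla(\omega)$ make the map
$$T_i\to V_i^*\oplus V_i^*,\qquad u\mapsto(f_1(\,\cdot\ot u),f_2(\,\cdot\ot u))$$
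injective. Let $M_0=\F_p[Z_3,Z_4,\dots]$, of dimension $a/p^2$. Suppose that an element of $E_i\ot M_0$ maps to zero, and that its component in $T_i\ot M_0$ has highest degree $n$. Looking at the coefficients of $Z_1$ and $Z_2$ in degree $n+1$, we see that the part of degree $n$ is zero. So this component vanishes, and then so does the one in $V_i^*\ot M_0$. Injectivity therefore holds for general subspaces of every dimension at most $a/p^2$.

The rest is the separating vector argument from the theory of reflexive operator spaces (compare \cite{La}). Among the $M$ for which injectivity holds, containment is a closed condition. Suppose it holds for all of them, and let $M_1$ be general of dimension $2h$. Each line in $M_1$ is an intersection of $h$-dimensional subspaces of $M_1$. So for $0\neq\mu\in M_1$ we have $\mu\circ\eps=\mu\circ e_\mu$ for a unique $e_\mu\in E_i$. By linearity and injectivity $e_\mu$ is constant on $M_1\setminus 0$. Two general elements of $S^*$ lie in such an $M_1$, so $\eps\in E_i$.
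\end{proof}

\subsection{An auxiliary group}
The next proof uses the wreath product device of B. H. Neumann and H. Neumann \cite{NN}.

\begin{lem}\label{N}
If $t$ is large enough, there is a finite $p$-group $\widetilde N$ with an action of $P_0\times X$, and a central subgroup $Z\leq\widetilde N'$ of order $p$ fixed by this action, such that the following hold for $N=\widetilde N/Z$.

{\rm(i)} $N/N'\cong E_0/E_0^\circ$ as $P_0$-modules, and $X$ acts trivially on $N/N'$.

{\rm(ii)} $w$ acts on $\widetilde N$ by $g\mapsto g\zeta(g)$, for a nontrivial $P_0$-invariant homomorphism $\zeta\colon\widetilde N\to Z$. Thus $Y$ acts on $N$.

{\rm(iii)} There are $n_1,n_2\in N'$ such that $n_0=n_1^{-1}n_2$ has trivial stabilizer in $P_0\times Y$, and its orbit contains none of $1,n_0^{-1},n_1^{\pm1},n_2^{\pm1}$.
\end{lem}
\begin{proof}
Let $M=\{f\in\F_p[X]:(w-1)f\text{ is fixed by }X\}\oplus\F_p[Y]$. On this module $w-1$ has rank one. Choose a complete $X$-invariant flag whose first term is $Z=(w-1)M$ and whose last proper term is $\ker(w-1)$. Let $D_1$ be the semidirect product of $M$ with the unitriangular group of the flag. Then $X$ acts on $D_1$ by inner automorphisms, and $w$ acts as $g\mapsto g\zeta(g)$ with $\zeta\colon D_1\to Z$ nontrivial. Also $Z$ and $\F_p[Y]$ lie in $D_1'$.

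Write $\Omega=\bigoplus_{j<t}y^j\Omega_0$, with $\Omega_0$ a free $\F_p\langle d\rangle$-module. Let $D_3$ be a finite $p$-quotient of $\Z[e^{2\pi i/p}]\rtimes C_p$ with an element $g_3\in D_3'$ of very large order. It is generated by two elements of order $p$. Put $D_2=\F_p[D_3]^2\rtimes D_3$. Embed $\Omega_0\langle d\rangle$ in $D_2$ with $d\in\langle g_3^p\rangle$ and $\Omega_0\leq\F_p[\langle g_3^p\rangle]\oplus0$. The element $g_2=(0,1-g_3)g_3$ lies in $D_2'$ and has trivial centralizer in $\Omega_0\langle d\rangle$.

The group $D=D_1\times D_2$ is generated by elements $u_1,\dots,u_s$ of order $p$, where $s$ depends only on $X$ and $\zeta$ is nontrivial on $u_1$ alone. Take $t>2^{s+1}$. Embed $P_0$ in $D\wr C_t$, sending $y$ to the shift times $(d,1,\dots,1)$, and let $X$ act diagonally on $D^t$.

Let $u\in D^t$ have $u_j$ in position $2^j$ and $1$ elsewhere, and let $N^+$ be generated by the shifts of $u$. For $j\ne j'$, the supports of $u$ and of its shift by $2^j-2^{j'}$ meet in a single position, where their commutator is $[u_j,u_{j'}]$. As $N^+$ projects onto each coordinate, $(N^+)'=(D')^t$. So $D\wr C_t$ normalizes $N^+$. Applying $\zeta$ in each coordinate shows that $N^+/(N^+)'$ is the regular module for $C_t=\langle y\rangle/\langle d\rangle$.

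Let $\widetilde N$ be the quotient of $N^+$ by the kernel of the product map $Z^t\to Z$. Then (i) and (ii) hold. For (iii), let $g_0=(g_1,g_2)\in D'$, where $g_1$ is the identity element of the ring $\F_p[Y]$. Put $n_1=(g_0^{-1},1,\dots,1)$ and $n_2=(1,g_0,\dots,g_0)$. An element of order $p$ in $P_0\times Y$ lies in $\Omega\langle d\rangle\times Y$, so it acts coordinatewise and moves $n_0$. Every coordinate of every element in the orbit of $n_0$ projects to $g_3\in D_3$. This excludes the elements listed.
\end{proof}

Inducing from $P_0$ to $P$ gives copies $N_i$ ($i\in I$) of $N$, permuted by $P\times Y$, with $N_i/N_i'=E_i/E_i^\circ$. Let $F$ be their free product, $\Pi$ their direct product, and $F_1=\ker(F\to\Pi)$, a free group of finite rank. Put
$$\Lambda=F_1/F_1',\quad L=F/F_1',\quad \widehat L=L\rtimes(P\times Y),\quad Q=\widehat L/\Lambda.$$
From now on we use the notation of Section 2 for this $\Lambda$.

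\begin{lem}\label{lat}
There are $l_1,l_2\in\Lambda\cap\langle N_0',N_1'\rangle$ and $\mu,\mu'\in\Hom(\Lambda,\Z)$ such that, for $h\in P\times Y$, the sum $\sum_{g\in\Pi h}(g\mu\wedge g\mu')(l_1,l_2)$ is $1$ if $h=1$ and $0$ otherwise.
\end{lem}
\begin{proof}
Let $\delta_i\colon F\to\Z[\Pi]$ be the 1-cocycle which is $n\mapsto n-1$ on $N_i$ and zero on the other factors. It induces a $\Pi$-map $\Lambda\to\Z[\Pi]$. Write $n_j\in N_0$ and $n_j'=x(n_j)\in N_1$ for the elements from Lemma \ref{N}(iii). Put $l_j=n_jn_j'n_j^{-1}n_j'^{-1}$. Then $\delta_1(l_j)=-\delta_0(l_j)=(n_j-1)(n_j'-1)$, and the other $\delta_i(l_j)$ vanish.

Let $\mu$ and $\mu'$ be the coefficients of $1$ and of $n=n_0n_0'$ in $\delta_0$. The sum is zero unless $h$ sends $0\in I$ to $0$ or $1$. In these cases it is the coefficient of $h(n)$ minus that of $h(n)^{-1}$ in
$$(n_1^{-1}-1)(n_2-1)(n_1'^{-1}-1)(n_2'-1).$$
Either coefficient can be nonzero only if $h(n)\in N_0\times N_1$. As $\ell\geq3$, this forces $h\in P_0\times Y$. Now apply Lemma \ref{N}(iii).
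\end{proof}

Summing over $h$ gives $1$, so the $p$-group $Q$ acts faithfully on $\Lambda/\Lambda^p$. Hence no element of $Q$ inverts $\Lambda$, and $Q^\pm=Q\times\{\pm1\}$ acts faithfully on $\Lambda$.

\subsection{The group $\Gamma$ and the module $A$}
Call the elements of $\coprod_iL/N_i$ \emph{vertices}. The group $\widehat L$ permutes them, and $\Lambda$ does so freely. Define $\widehat L$-modules
$$E=\bigoplus_iE_i\ot\F_p[L/N_i],\qquad C=\bigoplus_iC_i\ot\F_p[L/N_i],$$
with $L$ and $Y$ acting trivially on $E_i$, $C_i$ and $B$. Define $E^\circ$ and $U$ in the same way from $E_i^\circ$ and $E_i^*$, so that $\ov U=\ov E^{\,*}$. The $R$-modules $E$ and $U$ are free of rank $r=\ell|N|^{\ell-1}(m+v)$, and $C$ is free of rank $\rho ar$. Our pairings, applied vertex by vertex, give an $\widehat L$-map $\theta_0\colon C\to U\ot S$. We now perturb $\theta_0$ away from the point $1$.

Let $\F/\F_p$ have large prime degree. Choose $\F$-valued points $\xi_0,\xi_1$, not defined over $\F_p$, whose $2|Q^\pm|$ translates by $Q^\pm$ lie in distinct Galois orbits. This is possible because the degree is prime to $|Q^\pm|$, and each nonidentity element of $Q^\pm$ fixes only a proper closed subgroup of points.

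By the Chinese remainder theorem there is an $R$-map $\theta_1\colon C\to U\ot S$ with any prescribed fibres at $\xi_0^{\pm1},\xi_1^{\pm1}$, and with zero fibre at $1$ and at all other $Q$-translates of these points. Then
$$\theta=\theta_0+\sum_{h\in Q}h\theta_1h^{-1}$$
is an $\widehat L$-map with $\theta(1)=\theta_0(1)$. We choose its fibres at the four points to be injective, with the following images in $\F^r\ot S$:
\begin{equation}\label{fib}
\bigoplus_j u_j\ot S_j^\pm\ \text{ at }\xi_0^{\pm1},\qquad
\bigoplus_j u_j\ot W_j^\pm\ \oplus\ \F\sum_ju_j\ot w_j^\pm\ \text{ at }\xi_1^{\pm1}.
\end{equation}
Here $(u_j)$ is a basis of $\F^r$. The subspaces $S_j^\pm,W_j^\pm$ and vectors $w_j^\pm$ of $\F\ot S$ are general, and within each family the dimensions are as equal as possible, hence within $2$ of $\rho a$. Thus $S_j^+\cap S_{j'}^-=0$, and Lemma \ref{sep} applies to the annihilator of $S_j^++S_{j'}^-$.

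\begin{lem}\label{brick}
Let $g\in\mathrm{GL}(S)$ and $0\neq f\in\mathrm{End}(\F^r)$. If $f\ot g$ maps the image of $\theta(\xi_1^{\pm1})$ into that of $\theta(\xi_1)$, then the sign is $+$, and $f$ and $g$ are scalars.
\end{lem}
\begin{proof}
The spaces $W_j^++\F w_j^+$ meet pairwise trivially. So the only tensors of rank one in the image of $\theta(\xi_1)$ lie in the spaces $u_j\ot W_j^+$. Hence $fu_j\ne0$ implies $fu_j\in\F u_{j'}$ and $gW_j^\pm\leq W_{j'}^+$ for some $j'$. There are finitely many $g$ and the subspaces are general, so the sign is $+$, $j'=j$ and $g$ is scalar. Thus $f$ is diagonal, and the vector $\sum u_j\ot w_j^+$ forces it to be scalar.
\end{proof}

Let $q\geq p^\nu$ be large, and write $\widehat L_q=\widehat L/\Lambda^q$. Put $e\cdot c=\theta(c)(e)$ for $e\in\ov E$ and $c\in\ov C$. Then $\ov E\rtimes\widehat L_q$ acts on
$$A=B\oplus\ov C,$$
with $\ov E$ acting as in Remark \ref{form}. By Lemma \ref{sep} and Remark \ref{ring}(b),
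\begin{equation}\label{inj}
\ov E\ot M\to\ov C^{\,*}\text{ is injective for a general plane }M\leq S^*.
\end{equation}
A nonidentity element of $\widehat L_q$ fixes only $o(k)$ vertices of the reduction, since its fixed vertices in a $\ov\Lambda$-orbit form a coset of its centralizer in $\ov\Lambda$, if there are any. (A nonidentity element of $\ov\Lambda$ fixes none.) So the action on $A$ is faithful.

In the manner of the Magnus embedding \cite{M}, let $\Gamma_0\leq\ov E\rtimes\ov L$ be generated by the groups
$$\{(e\ot N_i,\,n): e\in E_i,\ n\in N_i,\ e+E_i^\circ=nN_i'\}\qquad(i\in I).$$
The $i$th group has abelianization $E_i$. So summation over vertices identifies $\Gamma_0/\Gamma_0'$ with $\bigoplus E_i$. Put
$$\Gamma=\Gamma_0\rtimes P,\qquad\widehat\Gamma=\Gamma\rtimes Y,\qquad K=\Gamma_0\cap\ov E.$$
Then $\widehat\Gamma/K=\widehat L_q$ and $\ov{E^\circ}\leq K$. Also $\Gamma_0$ contains each $N_i'$, hence $l_1$ and $l_2$.

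The group $\Gamma_0/K$ is the graph of a cocycle $\ov L\to\ov E/K$ which vanishes on $l_1$ and whose values generate $\ov E/K$. So $\ov E/K$ is a subquotient of $\F_p[\ov L/\langle l_1\rangle]$. Therefore
\begin{equation}\label{pi}
\pi\ov E\leq K,\qquad\text{where }\pi=\prod_{h\in Q^\pm}(h(l_1)-1).
\end{equation}
In particular $\dim\ov E/K=o(k)$. This $\pi$ and the fixed multipliers $\pi_1,\pi_2,\pi_3$ below are nonzero. We take them all to be $Q^\pm$-invariant multiples of $\pi$.

\begin{lem}\label{h1}
The groups $A^\Gamma=B^P$ and $H^1(\Gamma,A)$ have order $p$. The latter is generated by any nonzero homomorphism $\Gamma\to B^P$ which factors through $\Pi\rtimes P$ and is trivial on $P$.
\end{lem}
\begin{proof}
By Lemma \ref{pair} and Remark \ref{ring}(b), the statement of Lemma \ref{pair} also holds for $\ov{E^\circ}$ and $\ov C$. Likewise $\ov C\to\Hom(\ov{E^\circ},S)$ is injective, so $A^{\Gamma_0}=B$.

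Let $f\colon\Gamma_0\to A$ be a cocycle, with component $\delta$ in $\ov C$. As $K$ is abelian, $e\cdot\delta(e')=e'\cdot\delta(e)$ for $e,e'\in K$. Hence $\delta$ vanishes on $\ov{E^\circ}$, and then on $K$. So $\delta$ is a cocycle on $\ov L$. For $g\in\Gamma_0$ and $e\in K$, the cocycle identity gives
$$e\cdot\delta(g)=f(g^{-1}eg)-f(e).$$
Thus $\delta$ lies in the kernel of $H^1(\ov L,\ov C)\to H^1(\ov L,\Hom(\ov{E^\circ},S))$. Both modules are free over $\ov R$, so this map is computed by $\Pi$ on the $\ov\Lambda$-invariants. There $\theta$ agrees with $\theta_0$, which is split injective, being induced from injections of trivial $N_i$-modules. So $\delta$ is a coboundary.

It follows that $H^1(\Gamma_0,A)$ is $\Hom(\Gamma_0,B)=\Hom(\bigoplus E_i,S)$ modulo the image of $\ov C^{\,L}=\bigoplus C_i$. This quotient is isomorphic to $\Hom(\bigoplus T_i,S)$, whose $P$-invariants are $\Hom_{\langle x\rangle}(\F_p\langle x\rangle,\F_p)$. Now use \eqref{ct} and the inflation-restriction sequence.
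\end{proof}

\subsection{The normalizer}
Let $\mathcal N$ be the normalizer of $\Gamma$ in $\Aut(A)$. An element of $\Gamma\setminus K$ has centralizer of index at least $p^{(1/2-o(1))\rho ark}>|\Gamma|$ in $A$. For an element of $K$ this index is at most $|S|$. So $\mathcal N$ preserves $K$, $B=A^K$ and $S$. It also preserves $\ov\Lambda$, which consists of the elements of $\Gamma/K$ having at most $|Q|$ conjugates. For $g\in\mathcal N$ write $g_K,g_B,g_S,g_C$ and $\sigma$ for the maps induced on $K,B,S,A/B=\ov C$ and $\ov\Lambda$. Then
\begin{equation}\label{comp}
g_K(e)\cdot g_C(c)=g_S(e\cdot c).
\end{equation}

\begin{lem}\label{char}
The subgroup $A$ is characteristic in every extension $G$ of $A$ by $\Gamma$ with the given action.
\end{lem}
\begin{proof}
Let $A_1$ be an image of $A$ under $\Aut(G)$ and put $\Gamma_1=A_1A/A$. Then $|A:C_A(\Gamma_1)|\leq|A:A\cap A_1|=|\Gamma_1|$. Hence $\Gamma_1\leq K$. Now \eqref{inj} gives $|A:C_A(\Gamma_1)|\geq|\Gamma_1|^2$, so $\Gamma_1=1$.
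\end{proof}

\begin{lem}\label{norm}
There is a fixed $\pi_1$ such that, if $g\in\mathcal N$ has $\sigma=\pm1$, then $\sigma=1$, $g_S$ is scalar, and $\pi_1(g_C^{-1}-s)=0$ for some unit $s\in\ov R$. Moreover $|\mathcal N:K|\leq p^{k+o(k)}$.
\end{lem}
\begin{proof}
Let $f$ be the transpose of $g_K\pi\colon\ov E\to\ov E$, and let $f'=\pi g_C^{-1}$. By \eqref{comp} we have $(f\ot g_S^{-1})\theta=\theta f'$. For each of the finitely many $g_S$ and each sign, this is a fixed linear system over $R$ in the matrix entries of $f$ and $f'$. If $\sigma=-1$, then $\theta(\xi^{-1})$ replaces $\theta(\xi)$ on the left.

By Lemma \ref{brick} the system has no nonzero solution at $\xi_1$, unless $\sigma=1$ and $g_S$ is scalar. In that case it has only the scalar solutions. By Remark \ref{ring}(c), a fixed nonzero element of $R$ kills $f'$ in the first case, which is impossible, and kills $f'$ minus its first diagonal entry in the second. So $\pi_1(g_C^{-1}-s)=0$ for some $s$. This $s$ is not nilpotent, because $\pi_1\ne0$ in $\ov R$.

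There are $p^{o(k)}$ possibilities for $(\sigma,g_B)$. When both are trivial, there are at most $p^{k+o(k)}$ possibilities for $g_C$. If also $g_C=1$, then $g=1+\eps$ with $\eps\in\Hom(\ov C,S)$, and $(l-1)\eps\in K$ for all $l\in\ov\Lambda$. Choose an $\ov R$-complement to $\ov E$ in $\Hom(\ov C,S)$. Then
\begin{equation}\label{eps}
\eps=e_1+\eps_0,\qquad e_1\in\ov E,\quad \m e_1\leq K,\quad\m\eps_0=0,
\end{equation}
with $\eps_0$ in the complement. Modulo $K$ there are $p^{o(k)}$ such $\eps$.
\end{proof}

\subsection{Classes of degree two}
Applying $\theta$ to the factor $C$ in each summand gives maps
\begin{gather*}
\partial_2\colon(C\ot U)\oplus(U\ot C)\to U\ot U\ot S,\\
\partial_3\colon(C\ot U\ot U)\oplus(U\ot C\ot U)\oplus(U\ot U\ot C)\to U\ot U\ot U\ot S
\end{gather*}
of modules over $R^{\ot2}$ and $R^{\ot3}$. Let $H$ be the module of coinvariants of $\operatorname{coker}\partial_2$ under the diagonal action of $\Lambda$. It is an $R$-module through the first factor. The group $Q$ and the flip $\tau$ of the two factors $U$ act on it semilinearly, with $\tau$ belonging to $-1\in Q^\pm$.

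By Lemma \ref{pair} and \eqref{fib}, $\partial_2$ is injective at $(1,1)$ and at $(\xi_0,\xi_0^{-1})$. So $H$ is locally free at $1$ and at $\xi_0$, of rank $h_0=(1-2\rho)ar^2$. Since $|Q|=|N|^\ell a\ell m|Y|$ and $|N|\geq|Y|$, we have
\begin{equation}\label{big}
h_0/|Q|\geq3t\ell|N|^{\ell-2}/|Y|\geq48.
\end{equation}

Consider the bilinear maps $K\times K\to S$ modulo those of the form $e\cdot\delta(e')+e'\cdot\delta'(e)$. Let $\mathcal H$ be the $\ov R$-module of $\ov\Lambda$-invariants of this quotient. The group $\mathcal N$ acts on it semilinearly. Taking the norm over $\ov\Lambda$ and restricting to $K$ gives a map $\jmath\colon\ov H\to\mathcal H$. By \eqref{pi} its kernel is killed by $\pi^2$, and so has dimension $o(k)$.

For $z=(z_1,z_2,z_3)$ in the domain of $\partial_3$ or of its reduction, move the factor $C$ to the front in each component and put
$$b_z=z_1-z_2+z_3,\qquad \widetilde b_z=\sum_{g\in\widehat L_q}g(1-\tau)b_z.$$
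We regard $\widetilde b_z$ as an alternating map $\ov E\times\ov E\to\ov C$. Through cup products $b_z$ defines a class in $H^2(K,\ov C)$. By graded commutativity, its image in $H^3(K,S)$ is, up to sign, the cup product class of $\partial_3z$. So the class of $b_z$ lifts to $H^2(K,S\oplus\ov C)$ if $\partial_3z$ vanishes on $K^3$.

Call $z$ \emph{reduced} if the factors $C$ in $z_2$ and $z_3$ lie in $\m C$. Let $\mathfrak p=(1,\xi_0,\xi_0^{-1})$. We can make any $z$ reduced by multiplying it by a fixed element which is nonzero at $\mathfrak p$.

By \eqref{fib}, the cokernel of $\partial_3(\mathfrak p)$ is a direct sum of cokernels of maps
$$C_i\to\Hom\big(E_i,\,S/(S_j^++S_{j'}^-)\big).$$
These vanish by Lemma \ref{sep}. Hence there are a fixed $\varpi\in R^{\ot3}$ with $\varpi(\mathfrak p)\ne0$, and an $R^{\ot3}$-map $\Theta$ with reduced values, such that $\partial_3\Theta=\varpi$.

\begin{lem}\label{z0}
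There is a fixed $z^0\in\ker\partial_3$ with the following property. For every $\eps\in\Hom(C(1),S)\setminus E(1)$, the form $\eps\widetilde b_{z^0}$ is the norm of the reduction of a fixed element of $U\ot U\ot S$ whose class in $H$ is not torsion.
\end{lem}
\begin{proof}
Here $C(1)=C/\m C$ and $E(1)=E/\m E$ are direct sums of copies of the $C_i$ and $E_i$. By the last part of Lemma \ref{sep}, there is $c\in\F\ot C(1)$ with
$$\theta(1)c\in U(1)\ot(S_1^++S_1^-),\qquad \eps(c)\notin S_1^++S_1^-.$$
Then $c\ot u_1\ot u_1$ is the first component of an element of $\ker\partial_3(\mathfrak p)$. As $\partial_3(\mathfrak p)$ is onto, this kernel is spanned by the image of $\ker\partial_3$. So there is a reduced $z\in\ker\partial_3$ for which $\eps(z_1)$ is nonzero in $H(\xi_0)$, and hence is not torsion in $H$.

For reduced $z$, the class in question is $\sum_{h\in Q}(1-\tau)\eps(hz_1)$. If we multiply $z$ by $1\ot f\ot1$, it becomes $\sum_{h\in Q^\pm}h(f)y_h$, with $y_h\in H$ independent of $f$ and $y_1=\eps(z_1)$. By Dedekind's lemma this is not torsion for some $f$. It is linear in $f$ over the invariants of $Q^\pm$ in $R$. So the reduced $z\in\ker\partial_3$ which fail for a given $\eps$ form a subspace of infinite codimension. Finitely many such subspaces cannot cover the whole space.
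\end{proof}

We need one more family of classes. Let $\mu\in K^\perp\leq\ov U$ and $\varphi\in\ov U\ot\ov U\ot S$, and put $z=\Theta(\mu\ot\varphi)$. Then $\partial_3z$ vanishes on $K^3$, so $b_z$ lifts. By \eqref{pi}, $z$ is killed by $\pi\ot1\ot1$. An element of $\ov C$ killed by $\pi$ lies in $\m\ov C$, and $z$ is reduced. Hence
\begin{equation}\label{small}
\widetilde b_z(\ov E,\ov E)\subseteq\m\ov C,\qquad \pi\widetilde b_z(\pi\ov E,\pi\ov E)=0.
\end{equation}

Now let $e_1\in\ov E$ satisfy $\m e_1\leq K$, and put $b=(1-\tau)b_z$. The antisymmetrization of $\partial_3z$, evaluated at $(e_1,e,e')$, is
$$e_1\cdot b(e,e')-e\cdot b(e_1,e')+e'\cdot b(e_1,e).$$
For $e,e'\in K$, only the terms in which a translate of $\mu$ is evaluated at $e_1$ survive, and all translates of $\mu$ by $\ov\Lambda$ take the same value there. Summing over $\widehat L_q$, we find that the class of $e_1\cdot\widetilde b_z$ in $\mathcal H$ is
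\begin{equation}\label{con}
\sum_{h\in Q}\mu(h^{-1}e_1)\,\jmath\big(h(1-\tau)\varpi_1[\varphi]\big).
\end{equation}
Here $[\varphi]$ is the class of $\varphi$ in $\ov H$, and $\varpi_1(\xi)=\varpi(1,\xi,\xi^{-1})$ is a fixed nonzero element of $R$.

\subsection{The group $G$}
We add three classes in $H^2(\Gamma,A)$.

First, identify $Z$ with $B^P$, and form the central product of the copies of $\widetilde N$. Its semidirect product with $P$ is a central extension of $\Pi\rtimes P$ by $Z$. Pull this back to an extension $\widetilde\Gamma$ of $\Gamma$, and let $\beta_1$ be the resulting class. The group $X$ acts on $\widetilde\Gamma$. By Lemmas \ref{N}(ii) and \ref{h1}, $w$ acts through a generator of $H^1(\Gamma,A)$.

Second, let $b_0\in B$ be the characteristic function of $0$, and take $\mu,\mu'$ from Lemma \ref{lat}. Corestrict $(\mu\cup\mu')b_0\in H^2(\ov\Lambda,B)$ to $\widehat L_q$, and pull it back to $\Gamma$. Call the result $\beta_2$. Its commutator form has the value $b_0$ at $(l_1,l_2)$.

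Third, let $\gamma_0\in H^2(K,S\oplus\ov C)$ lift the class of $b_{z^0}$. Let $\mathcal B$ be the group of all $\gamma\in H^2(K,S\oplus\ov C)$ whose image in $H^2(K,\ov C)$ lies in the span of the classes $b_{\Theta(\mu\ot\varphi)}$, $\mu\in K^\perp$. It contains the image of $H^2(K,S)$. For $\gamma\in\mathcal B$ put
$$\beta=\beta_1+\beta_2+\res_\Gamma^{\widehat\Gamma}\cor_K^{\widehat\Gamma}(\gamma_0+\gamma),$$
and let $G$ be the corresponding extension of $A$ by $\Gamma$.

Then $G$ is a finite $p$-group with centre $A^\Gamma$, of order $p$. The class $\beta-\beta_1$ is the restriction of a class on $\widehat\Gamma$ which vanishes on $Y$, by the double coset formula. So $Y$ acts on the extension defined by $\beta-\beta_1$. Forming the Baer sum with $\widetilde\Gamma$, we obtain an action of $X$ on $G$. It induces the given action of $Y$ on $A$, and $w$ is not inner. Thus $X$ embeds in $\Out(G)$.

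By Remark \ref{wells} and Lemmas \ref{h1} and \ref{char}, it remains to choose $\gamma$ so that
\begin{equation}\label{goal}
\mathrm{Stab}_{\mathcal N}(\beta)=\widehat\Gamma.
\end{equation}
Note that $\beta|_K$ is the sum of the $\widehat L_q$-conjugates of $\gamma_0+\gamma$.

Call $g\in\mathcal N$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma\notin Q^\pm$;
\item[(b)] $g$ acts on $\mathcal H$ as a scalar different from $1$;
\item[(c)] $g_K,g_S,g_C$ are trivial, and $g=1+\eps$ on $S\oplus\ov C$, where $\eps$ is as in \eqref{eps} with $e_1\notin K$.
\end{enumerate}
We claim that a bad $g$ fixes $\beta$ for at most a proportion $p^{-2k}$ of the elements $\gamma\in\mathcal B$. These $\gamma$, if there are any, form a coset of a subgroup.

In cases (a) and (b), alter $\gamma$ by the cup product class of $\varphi\in\ov U\ot\ov U\ot S$. If $g$ fixes $\beta$ before and after, Remark \ref{form} gives
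$$(g-1)\sum_{h\in Q}\jmath\big(h(1-\tau)[\varphi]\big)=0.$$
In case (c), choose $\mu\in K^\perp$ with $\mu(e_1)\neq0$, and alter $\gamma$ by a lift of $b_z$, where $z=\Theta(\mu\ot\varphi)$. Now the condition is that $\eps\widetilde b_z$ vanishes in $\mathcal H$. By \eqref{small} we have $\eps_0\widetilde b_z=0$, so \eqref{con} must vanish. In all three cases Remark \ref{ded}, with $J=Q^\pm$, and \eqref{big} show that the condition on $\varphi$ has rank at least $(3-o(1))k$. This proves the claim.

The group $K$ acts trivially on $H^2(\Gamma,A)$, and $|\mathcal N:K|\leq p^{k+o(k)}$ by Lemma \ref{norm}. So we can choose $\gamma$ such that no bad element fixes $\beta$. We now prove \eqref{goal} for this $\gamma$.

Let $g\in\mathcal N$ fix $\beta$. We are free to multiply $g$ by elements of $\widehat\Gamma$. By (a) we may assume that $\sigma=\pm1$. By Lemma \ref{norm}, $\sigma=1$, $g_S$ is a scalar $\alpha_0$, and $\pi_1(g_C^{-1}-s)=0$. Then \eqref{comp} shows that $g_K=\alpha_0s^*$ on $\pi_1K$.

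Let $b\colon K\times K\to\ov C$ be the commutator form of the image of $\beta|_K$ in $H^2(K,\ov C)$. It is $\widetilde b_{z^0}$ plus forms satisfying \eqref{small}, and
\begin{equation}\label{last}
g_Cb(e,e')=b(g_Ke,g_Ke').
\end{equation}
With $\pi_2=\pi_1\pi$ we obtain
$$(\pi_2\ot\pi_2\ot\pi_2)\big(s^{-1}\ot1\ot1-\alpha_0^2\,(1\ot s\ot s)\big)\widetilde b_{z^0}=0.$$
The $\ov\Lambda$-invariants in $\ov C\ot\ov U\ot\ov U$ form a free $\ov R\ot\ov R$-module through the last two factors, and $f\ot1\ot1$ acts on them as $\Delta(f^*)$. By Lemma \ref{z0}, some coordinate of $\widetilde b_{z^0}$ is the reduction of a fixed nonzero element of $R\ot R$. So Remark \ref{glike} applies to $s$. After multiplying $g$ by a lift of an element of $\ov\Lambda$, we may therefore assume that $g_K$ is a scalar $\alpha\in\F_p^\times$ on $K_1=\pi_3\ov E$, for a fixed $\pi_3$.

The values $b(K_1,K_1)$ span $\ov C$. Otherwise, as their span is a submodule, some $\eps\in\Hom(C(1),S)$ of rank one would kill them. This $\eps$ is not in $E(1)$ by Lemma \ref{sep}, and $\eps b=\eps\widetilde b_{z^0}$ by \eqref{small}. So $\pi_3^2$ would kill the reduction of the class given by Lemma \ref{z0}, contrary to Remark \ref{ring}(d).

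Now \eqref{last} gives $g_C=\alpha^2$, and \eqref{comp} gives $g_S=\alpha^3$ and $g_K=\alpha$. So $g$ acts on $\mathcal H$ as $\alpha$, and $\alpha=1$ by (b).

Since $g_C=1$, the element $g$ centralizes $\Gamma/K$. Hence $g=(1+\eta)(1+\eps)$, where $\eps\in\Hom(\ov C,S)$, and $\eta$ is a $P$-endomorphism of $B$ which kills $S$, extended by zero on $\ov C$. This $\eta$ commutes with $\Gamma$, so $\eps$ has the form \eqref{eps}. By (c) we have $e_1\in K$, and we may assume that $\eps=\eps_0$.

The class $\beta|_K$ comes from $S\oplus\ov C$, which $\eta$ kills. So $\eps_0\beta|_K=0$. By Remark \ref{form} and \eqref{small}, $\eps_0\widetilde b_{z^0}$ vanishes in $\mathcal H$. If $\eps_0\ne0$, then $\eps_0\in\Hom(C(1),S)\setminus E(1)$. As $\pi^2$ kills $\ker\jmath$, this contradicts Lemma \ref{z0} and Remark \ref{ring}(d). Thus $\eps_0=0$.

Finally $g=1+\eta$ centralizes $\Gamma$, so $0=\eta\beta=\eta\beta_2$. Restrict to the abelian subgroup $\langle l_1,l_2\rangle$ of $\Gamma$, over which $B$ is a trivial direct summand of $A$. The commutator form gives $\eta(b_0)=0$. Since $b_0$ generates the $P$-module $B$, we have $\eta=0$ and $g=1$.

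This proves \eqref{goal}. Hence $|\Out(G)|=p|Y|=|X|$, and $\Aut(G)=\Inn(G)\rtimes X$. Letting $q$ grow gives infinitely many such groups. \hfill$\Box$

\end{document}
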